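\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\eps}{\varepsilon}

\title{Counting triangles in graphs without long wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The wheel $W_\ell$ consists of an $\ell$-cycle and one more vertex adjacent to all of it. Let $W_{\ge k}=\{W_\ell:\ell\ge k\}$. Dou, Ning and Peng asked for the maximum number $\ex(n,K_3,W_{\ge k})$ of triangles in an $n$-vertex $W_{\ge k}$-free graph, and found it for $k=4$. We answer their question, up to an additive constant, for every fixed $k\ge5$:
\[
\ex(n,K_3,W_{\ge k})=\frac{s}{8}n^2+\Bigl(\frac{s(s-1)}{12}+\frac{\eps}{2}\Bigr)n+O(1),
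\]
where $s=\lfloor (k-1)/2\rfloor$ and $\eps=k-1-2s$. We also describe the extremal graphs and obtain the exact value for infinitely many $n$.
\end{abstract}

\section{Introduction}

A natural variant of Tur\'an's problem is to count a subgraph other than an edge. For a graph $T$ and a family $\mathcal F$, the \emph{generalized Tur\'an number} $\ex(n,T,\mathcal F)$ is the largest number of copies of $T$ in an $n$-vertex graph containing no member of $\mathcal F$. A graph attaining it is \emph{extremal}. The general theory began with Alon and Shikhelman \cite{AS}.

A triangle through $v$ is an edge in the neighborhood of $v$. Every bound on the number of edges in a graph therefore suggests a problem about triangles, in which the hypothesis is imposed on each neighborhood. Erd\H{o}s and Gallai \cite{EG} bounded the number of edges in graphs with no large matching, with no long path, and with no long cycle. We consider the last condition. A graph is $W_{\ge k}$-free exactly when no neighborhood contains a cycle of length at least $k$. Dou, Ning and Peng \cite{DNP} posed the following problem.

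\begin{problem}\label{prob}
Determine $\ex(n,K_3,W_{\ge k})$ for fixed $k\ge3$.
\end{problem}

The case $k=3$ goes back to Gallai (see \cite{E88}), who conjectured the value $\lfloor n^2/8\rfloor$. This was disproved by Zhou \cite{Zhou} and by F\"uredi, Goemans and Kleitman \cite{FGK}, who placed the answer between $n^2/7.5-O(n)$ and $n^2/7.02+O(n)$. The case $k=4$ was solved in \cite{DNP}. For $k\ge5$, the argument used for paths in \cite{MM} gives the upper bound $(k-1)n^2/12+O(n)$, and we know of no better one.

We treat all $k\ge5$. From now on $k\ge5$ is fixed, and
\[
s:=\Bigl\lfloor\frac{k-1}{2}\Bigr\rfloor,\qquad \eps:=k-1-2s,\qquad
\varphi_n(\nu):=\frac s2\,\nu(n-\nu)+\Bigl(\frac{s(s-1)}6+\eps\Bigr)\nu .
\]
So $s\ge2$, and $\eps$ is $0$ for odd $k$ and $1$ for even $k$. Implicit constants depend only on $k$.

\begin{theorem}\label{main}
For all sufficiently large $n$,
\[
\max_{(s+1)\mid\nu}\varphi_n(\nu)\le \ex(n,K_3,W_{\ge k})\le\max_{\nu\in\mathbb Z}\varphi_n(\nu).
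\]
In particular,
\[
\ex(n,K_3,W_{\ge k})=\frac{s}{8}n^2+\Bigl(\frac{s(s-1)}{12}+\frac{\eps}{2}\Bigr)n+O(1).
\]
Every extremal graph $G$ has a vertex partition $A\cup B$ such that $G[A]$ is $s$-regular, $G[B]$ has exactly $\eps$ edges, and all but $O(1)$ pairs between $A$ and $B$ are edges.
\end{theorem}

For every $k$, the two maxima agree for infinitely many $n$. For instance, $\ex(n,K_3,W_{\ge5})=n^2/4+n/6$ when $n$ is a large multiple of $6$. We do not compute the additive constant when the maxima differ. Our proof does not cover $k=3$, which remains open.

The closest earlier work concerns neighborhoods without long paths. Mubayi and Mukherjee \cite{MM} conjectured the asymptotic answer to that problem and Dou and Peng \cite{DP} proved it. Chen and Li \cite{CL} then found the exact value; see also Hei and Hou \cite{HH}.

We start from the key idea of Dou and Peng. The removal lemma splits the graph into a triangle-free part $H$ and a sparse part $R$. Inside a neighborhood, almost every component recurs many times with the same attachments. A path or cycle may therefore pass through several copies of that component, which severely restricts its shape. We carry out the edge deletions in the streamlined form used in \cite{CL}.

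For paths, this bounds the average number of triangles on an edge of $H$, and Mantel's theorem finishes the proof. For wheels, the required bound of $s$ on this average is false. Take many copies of $K_{s+1}$ on each of two sides and mark one vertex in each copy. Join two vertices on opposite sides when at least one of them is marked. The graph is $W_{\ge k}$-free, yet a crossing edge lies on average in $2s(s+1)/(2s+1)>s$ triangles. Our new ingredient shows that such an excess is always paid for by edges missing from $H$.

To state it, call $(H,R)$ a \emph{pair} if $H$ and $R$ are edge-disjoint graphs on the same vertices and $H$ is triangle-free. In a pair, $N(x)$ and $d(x)$ refer to $H$. Let $T(H,R)$ count the \emph{mixed} triangles, those with one edge in $R$ and two in $H$. The \emph{link} of $x$ is $L_x:=R[N(x)]$. The \emph{attachments} of a vertex $y$ of $L_x$ are the elements of
\[
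U_x(y):=N_R(x)\cap N(y),
\]
and $y$ is \emph{attached} if it has one. A path in $L_x$, possibly a single vertex, \emph{joins} $u$ to $u'$ if $u$ is an attachment of one end and $u'$ is an attachment of the other.

A \emph{tour} in a component $C$ of $L_x$ consists of $r\ge2$ distinct vertices $u_1,\dots,u_r$ and paths $P_1,\dots,P_r$ in $C$, where $P_i$ joins $u_i$ to $u_{i+1}$ (indices modulo $r$). The paths may overlap. The \emph{length} of the tour is $\sum_i(e(P_i)+2)$. This is the length of the cycle obtained by taking each path in its own copy of $C$. A vertex $x$ is \emph{tame} if all tours in $L_x$ have length at most $2s+1$. A pair is tame if all its vertices are.

\begin{theorem}\label{aux}
Every tame pair $(H,R)$ on $n$ vertices satisfies
\[
T(H,R)\le\frac{sn^2}{8}-\frac1{5n}\sum_v\max\Bigl\{0,\frac n2-d(v)\Bigr\}^2 .
\]
\end{theorem}

We rely on two classical results.

\begin{theorem}[Erd\H{o}s--Gallai \cite{EG}]\label{EG}
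A graph $F$ with no cycle longer than $c\ge2$ has at most $c|V(F)|/2$ edges. A graph $F$ with no path of length $\ell\ge1$ has at most $(\ell-1)|V(F)|/2$ edges.
\end{theorem}

\begin{theorem}[Fan \cite{Fan}]\label{Fan}
Any two distinct vertices of a $2$-connected graph are the ends of a path whose length is at least the average degree of the other vertices.
\end{theorem}

{\bf Notation:} Graphs are finite and simple. We write $e(G)$ and $t(G)$ for the numbers of edges and triangles of $G$. The length of a path is its number of edges. In a pair, put
\[
a(x,y):=|U_x(y)|,\qquad b(x,y):=a(y,x),\qquad w(xy):=a(x,y)+b(x,y)
\]
for $xy\in E(H)$. The neighbors of $y$ in $L_x$ are exactly the attachments of $x$ in $L_y$. Thus $b(x,y)$ is the degree of $y$ in $L_x$, and $w(xy)$ counts the mixed triangles containing $xy$. For a component $C$ of $L_x$, let $U(C)$ be the set of all attachments of its vertices, and let $m(C):=|U(C)|$.

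Section~\ref{s2} contains the proof of Theorem~\ref{aux}, and Section~\ref{s3} deduces Theorem~\ref{main}.

\section{Proof of Theorem \ref{aux}}\label{s2}

We begin with the restrictions that tameness places on one component.

\begin{lemma}\label{tour}
Let $x$ be tame, and let $C$ be a component of $L_x$ with $m:=m(C)\ge2$.
\begin{itemize}
\item[(a)] If a path of length $\ell$ in $C$ joins two distinct vertices of $U(C)$, then $m+\ell\le s$.
\item[(b)] We have $m\le s$. If $m=s$, then only one vertex of $C$ is attached.
\item[(c)] Suppose distinct $y_1,y_2\in C$ have a common neighbor in $C$ and have $a_1$ and $a_2$ attachments, where $a_1\ge2$ and $a_2\ge1$. Then $a_1+\max\{a_2,2\}\le s$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose a tour misses some $u\in U(C)$. Take a shortest path from a vertex with attachment $u$ to $P_1$. Cut $P_1$ where this path arrives, and append the path to both halves. This inserts $u$ between $u_1$ and $u_2$ and lengthens the tour by at least $2$. Hence a tour with $r$ vertices has length at most $2s+1-2(m-r)$.

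Using one path twice gives a tour with $r=2$ and length $2\ell+4$, which proves (a). If $C$ has two attached vertices, then, since $m\ge 2$, some two distinct vertices have distinct attachments. So (b) follows from (a).

In (c), part (a) gives $m+2\le s$. Let $I$ be the set of common attachments of $y_1$ and $y_2$, so that $a_1+a_2\le m+|I|$. We are done if $|I|\le1$. Otherwise the path of length $2$ from $y_1$ to $y_2$ gives a tour through $I$ of length $4|I|$, and so $m+|I|\le s$.
\end{proof}

In particular, $a(x,y)\le s$ whenever $x$ is tame. Applying part (b) in $L_y$ gives the following.

\begin{fact}\label{cross}
If $y$ is tame and $b(x,y)=s$, then no neighbor of $y$ in $L_x$ shares an attachment with $y$.
\end{fact}

\begin{lemma}\label{core}
Let $x$, $C$ and $m$ be as in Lemma~\ref{tour}. Put $\tilde w(y):=b(x,y)+\max\{a(x,y),m-1\}$ if $y$ is attached, and $\tilde w(y):=b(x,y)$ otherwise. There is a connected set $K\subseteq V(C)$ containing all attached vertices such that every component $Q$ of $C-K$ has exactly one neighbor in $K$, and
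\begin{equation}\label{eq:core}
\sum_{y\in K}(\tilde w(y)-s)\le\sum_Q e_Q,
\end{equation}
where $e_Q$ is the number of edges between $Q$ and $K$. If only one vertex is attached, then $|K|=1$.
\end{lemma}

\begin{proof}
Fix $u\in U(C)$ and add two adjacent vertices $\alpha,\beta$ to $C$. Join $\alpha$ to the vertices with attachment $u$, and join $\beta$ to the vertices with an attachment other than $u$. Since $C$ is connected, every new edge lies on a cycle through $\alpha\beta$. Let $F$ be the block containing $\alpha\beta$, and put $K:=V(F)\setminus\{\alpha,\beta\}$. All assertions except \eqref{eq:core} are standard properties of blocks.

By Lemma~\ref{tour}(a), every $\alpha\beta$-path in $F$ has length at most $s-m+2$. Theorem~\ref{Fan} gives $\sum_{y\in K}d_F(y)\le(s-m+2)|K|$. If $y\in K$ has $a'$ neighbors in $\{\alpha,\beta\}$, then $\tilde w(y)\le b(x,y)+a'+m-2$. Since $\sum_{y\in K}(b(x,y)+a')=\sum_{y\in K}d_F(y)+\sum_Qe_Q$, we obtain \eqref{eq:core}.
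\end{proof}

We call $K$ the \emph{core} of $C$ and the components $Q$ its \emph{pieces}.

For the rest of this section $(H,R)$ is a tame pair. Put
\[
\mu(v):=\frac n2-d(v),\qquad \sigma(uy):=\mu(u)+\mu(y),\qquad M:=\frac{n^2}4-e(H)=\frac12\sum_v\mu(v).
\]
As $H$ is triangle-free, $\sigma\ge0$ on $E(H)$. Counting mixed triangles by their edges in $H$ gives
\begin{equation}\label{eq:T}
2T(H,R)=\frac{sn^2}4-sM+\sum_{xy\in E(H)}(w(xy)-s).
\end{equation}
Let $\pi(x)$ be the number of unattached vertices of $L_x$. For $xu\in E(R)$, put $g(x,u):=|N(x)\cap N(u)|$ and $q(x,u):=|N(x)\setminus N(u)|$. If $y\in N(x)\cap N(u)$, then $N(y)$ is disjoint from $N(x)\cup N(u)$. Therefore
\begin{equation}\label{eq:key}
\pi(x)\le q(x,u)\le\sigma(uy).
\end{equation}
This is how missing edges will pay for the sum in \eqref{eq:T}.

Assume for now that $s\ge3$, and let $\gamma:=(s-1)/(2s)$. Give a vertex $y$ of $L_x$ the \emph{charge}
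\[
\ch(x,y):=\begin{cases}
0&\text{if }(a(x,y),b(x,y))=(1,s),\\
2&\text{if }(a(x,y),b(x,y))=(s,1),\\
w(xy)-s&\text{otherwise.}
\end{cases}
\]
Then $\ch(x,y)+\ch(y,x)=2(w(xy)-s)$, and a vertex of positive charge has at least two attachments. For a component $C$ of $L_x$, let $E(C):=\max\{0,\sum_{y\in C}\ch(x,y)\}$. Let $E(x)$ be the sum of $E(C)$ over the components of $L_x$.

Divide $E(C)$ among the vertices of positive charge in $C$, in proportion to their charges. Then divide the part of each such $y$ equally among its attachments $u$, and call the resulting amounts $h(x,u,y)$. All other values of $h$ are zero. The amount $h(x,u,y)$ will be paid by the edge $uy$. Accordingly, for $xz\in E(H)$ we define
\[
p_x(z):=\sum_{y\in N_{L_x}(z)}h(y,z,x),\qquad p(xz):=p_x(z)+p_z(x).
\]
Call $y$ a \emph{creditor} of $z$ in $L_x$ if $h(y,z,x)>0$. Note that $(a+b-s)/a\le b/s$ whenever $1\le a,b\le s$. Hence a creditor $y$ is attached and satisfies
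\begin{equation}\label{eq:share}
h(y,z,x)\le\frac{\max\{a(x,y),2\}}{s}.
\end{equation}
Moreover, a creditor with $a(x,y)=1$ has $b(x,y)=s$.

\begin{lemma}\label{pay}
Let $z$ lie in a component $C$ of $L_x$, and write $a=a(x,z)$ and $b=b(x,z)$. If $a=s$, then $p_x(z)=0$. If $(a,b)\ne(1,1)$, then $p(xz)\le(a+b+1)/2$. If $a=b=1$, then $p(xz)\le1+(\max\{m(C),2\}-1)/s$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{tour}(b). Let $z$ have $r\le b$ creditors in $L_x$.

If $r=1$, then $p_x(z)\le1$. If also $a\ge1$, then the creditor has at most $s-1$ attachments, so $p_x(z)\le1-1/s$.

If $r\ge2$ and some creditor has at least two attachments, apply Lemma~\ref{tour}(c) to the two creditors with most attachments. Their bounds in \eqref{eq:share} sum to at most $1$, so $p_x(z)\le r/2$.

If $r\ge2$ and every creditor has one attachment, then $p_x(z)\le2r/s$. This is at most $r/2$ unless $s=3$. By Fact~\ref{cross}, the attachment of a creditor is not an attachment of $z$, so $m(C)\ge a+1$. For $s=3$, Lemma~\ref{tour}(b) then forces $a\le1$.

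The same bounds hold for $p_z(x)$ with $a$ and $b$ exchanged, so we may assume $a\le b$. If $a=0$, then $p(xz)=p_x(z)\le(b+1)/2$. If $a\ge2$, then $p(xz)\le b/2+a/2$. If $a=1<b$, then $p_z(x)\le1-1/s$, and $p_z(x)=0$ when $b=s$. Thus $p(xz)\le b/2+1$, except possibly when $s=3$. In that case $p(xz)\le 4/3+2/3$ for $b=2$ and $p(xz)\le2$ for $b=3$, as required. Finally, if $a=b=1$, add $p_z(x)\le1-1/s$ to \eqref{eq:share}.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{budget}
For every vertex $x$ and every $u\in N_R(x)$,
\begin{gather}
\sum_yh(x,u,y)\le\gamma\,\pi(x),\label{eq:b1}\\
E(x)+\sum_{z\in N(x)}\bigl(\gamma w(xz)+p(xz)\bigr)\le s\,d(x).\label{eq:b2}
\end{gather}
\end{lemma}

\begin{proof}
We prove both inequalities for each component $C$ of $L_x$ separately. Call $\gamma w(xz)+p(xz)$ the \emph{cost} of $z$, and put $m=m(C)$.

Suppose $m\le1$. Then $E(C)=0$. If $w(xz)\le s$, then $p(xz)\le(s+1)/2$ by Lemma~\ref{pay}, so $z$ costs at most $s$. Otherwise $(a(x,z),b(x,z))=(1,s)$. Then $p_z(x)=0$, and by Fact~\ref{cross} the neighbors of $z$ are unattached. So $z$ costs $\gamma(s+1)\le s$.

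Now let $m\ge2$, and take the core $K$ from Lemma~\ref{core}. Call a piece $Q$ \emph{big} if $|Q|\ge s$. Put $e_Q^*:=e_Q$, with one exception. If $C$ has a vertex with $s$ attachments and degree $1$, then that vertex is the core, there is one piece $Q$, and we put $e_Q^*:=2$. By \eqref{eq:core}, the total charge of $K$ is at most $\sum_Qe_Q^*$.

Vertices in pieces are unattached and have nonpositive charge. A piece with $r<s$ vertices has total charge at most $-r(s-r)\le-\max\{r,s-1\}\le-e_Q^*$. Therefore
\begin{equation}\label{eq:EC}
E(C)\le\sum_{Q\text{ big}}e_Q^*.
\end{equation}
A vertex $z$ of a piece has $p_z(x)=0$, and its only possible creditor lies in $K$. So a piece $Q$ has total cost at most $\gamma s|Q|+e_Q$.

\smallskip
\noindent\emph{Case 1: $e_Q\le s-1$ for every piece.}
Vertices of positive charge have at least two attachments. Hence, by \eqref{eq:EC},
\[
\sum_{y\in C}h(x,u,y)\le\frac{E(C)}2\le\gamma\sum_{Q\text{ big}}|Q|,
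\]
which gives \eqref{eq:b1}.

By Lemma~\ref{pay}, each $z\in K$ has $p(xz)\le(\tilde w(z)+1)/2$. (If $a(x,z)=b(x,z)=1$, use $\tilde w(z)=m$.) Thus $z$ costs at most $s+(\gamma+\frac12)(\tilde w(z)-s)$. By \eqref{eq:core}, the core costs at most $s|K|+\sum_Qe_Q$.

Since $s-\gamma s=(s+1)/2$, inequality \eqref{eq:b2} follows from two estimates. A piece that is not big has $2e_Q\le2|Q|\le(s+1)|Q|/2$. A big piece has
\[
2e_Q+e_Q^*\le3(s-1)\le\frac{s(s+1)}2\le\frac{(s+1)|Q|}2 .
\]

\smallskip
\noindent\emph{Case 2: some piece $Q$ has $e_Q=s$.}
The neighbor $y$ of $Q$ in $K$ then has no other neighbors. So $K=\{y\}$, $V(C)=Q\cup\{y\}$ and $|Q|\ge s$. As $\ch(x,y)=a(x,y)$, we have $h(x,u,y)\le1\le\gamma|Q|$, which gives \eqref{eq:b1}.

Also $p_x(y)=0$ because the neighbors of $y$ are unattached, and $p_y(x)=0$ because $b(x,y)=s$. So $y$ costs at most $2\gamma s=s-1$. The contribution of $C$ to the left side of \eqref{eq:b2} is at most $s+(s-1)+\gamma s|Q|+s$. This is at most $s(|Q|+1)$, since $2s-1\le s(s+1)/2$.
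\end{proof}

\begin{proof}[Proof of Theorem \ref{aux} for $s\ge3$]
Put $\mathcal E:=\sum_xE(x)$. By \eqref{eq:T}, $2T(H,R)\le sn^2/4-(sM-\mathcal E/2)$.

Let $h(x,u):=\sum_yh(x,u,y)$, and note that $d(x)=g(x,u)+q(x,u)$. Summing over ordered pairs $(x,u)$ with $xu\in E(R)$ and using \eqref{eq:b1} and \eqref{eq:key}, we get
\begin{align*}
\sum_xE(x)d(x)&=\sum_{(x,u)}h(x,u)\bigl(g(x,u)+q(x,u)\bigr)
\le\sum_{(x,u)}\bigl(\gamma g(x,u)+h(x,u)\bigr)q(x,u)\\
&\le\sum_{(x,u)}\ \sum_{y\in N(x)\cap N(u)}\bigl(\gamma+h(x,u,y)\bigr)\sigma(uy)
=\sum_v\mu(v)\sum_{z\in N(v)}\bigl(\gamma w(vz)+p(vz)\bigr).
\end{align*}

Suppose first that the maximum degree $\Delta$ of $H$ is at most $n/2$, so that $\mu\ge0$. Add $\sum_vE(v)\mu(v)$ to both sides and apply \eqref{eq:b2}. This gives $\frac n2\mathcal E\le s\sum_v\mu(v)d(v)$, that is,
\begin{equation}\label{eq:low}
sM-\frac{\mathcal E}2\ge\frac sn\sum_v\mu(v)^2 ,
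\end{equation}
which suffices.

Now suppose $\tau:=\Delta-n/2>0$, and let $v$ have degree $\Delta$. In the manner of Zykov symmetrization, add $2\tau$ new vertices, each with $H$-neighborhood $N(v)$ and no edges in $R$. We use primes for the new pair. The new vertices are isolated in every link and have at most $s$ attachments, and their own links have no attached vertices. So the new pair is tame and $\mathcal E'\ge\mathcal E$.

The new pair has $2\Delta\le2n$ vertices. Its maximum degree is $\Delta$, because the vertices of $N(v)$ had degree at most $n-\Delta$. Moreover $M'=M-\tau^2$, and $\mu(u)\le\mu'(u)+\tau$ for each old vertex $u$. Applying \eqref{eq:low} to the new pair yields
\[
sM-\frac{\mathcal E}2\ge s\tau^2+\frac s{2n}\sum_u\mu'(u)^2\ge\frac s{4n}\sum_u\max\{0,\mu(u)\}^2 .
\]
As $s/8>1/5$, the theorem follows.
\end{proof}

For $s=2$ the constants above are too weak, but the links are only paths and cycles.

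\begin{proof}[Proof of Theorem \ref{aux} for $s=2$]
By Lemma~\ref{tour}(b), a vertex with two attachments is the only attached vertex of its component. Call $xy\in E(H)$ a \emph{cross} if $y$ lies on a cycle of $L_x$ and $x$ lies on a cycle of $L_y$. A cross has $w(xy)=4$. Denote the lengths of the two cycles by $\ell(x,y)$ and $\ell(y,x)$, and let $N_0$ be the number of crosses.

Suppose $w(xy)>2$ and $xy$ is not a cross. We may name its ends so that $a(x,y)=2$ and the component of $y$ in $L_x$ is a path. This path has $b(x,y)=w(xy)-2$ ends $z\ne y$. Each of them has $w(xz)=1$, and each edge $xz$ arises from at most one $xy$. Hence $\sum(w-2)\le2N_0$, and \eqref{eq:T} gives
\begin{equation}\label{eq:T2}
T(H,R)\le n^2/4-(M-N_0).
\end{equation}

Give each cross, in each order, the following weights.
\[
\begin{array}{c|cccc}
(\ell(x,y),\ell(y,x))&(3,3)&(\ge4,3)&(3,\ge4)&(\ge4,\ge4)\\\hline
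\omega(x,y)&1&5/4&3/4&1\\
\lambda(x,y)&3/4&3/4&1/2&1/2
\end{array}
\]
Below, $\sum_y$ runs over the crosses $xy$ at $x$. Put $\Gamma(x):=\sum_{u\in N_R(x)}g(x,u)$ and
\[
\Phi(x):=\frac{\pi(x)\Gamma(x)}4+\sum_y\lambda(x,y)\sum_{u\in U_x(y)}q(x,u).
\]

We first show that
\begin{equation}\label{eq:Phi}
\sum_x\Phi(x)\le\sum_{uy\in E(H)}\sigma(uy)=\sum_v\mu(v)d(v).
\end{equation}
For each triple $(x,u,y)$ with $u\in U_x(y)$, let the edge $uy$ pay $\pi(x)/4$. If $xy$ is a cross, let it also pay $\lambda(x,y)q(x,u)$. An edge with no payment of the second kind pays at most $\sigma$, by \eqref{eq:key} and $w\le4$.

Suppose $uy$ pays for a cross $xy$. Then $u$ is unattached in $L_y$, where it has two neighbors $x$ and $x'$, and $x'$ is unattached too. So $uy$ pays exactly
\[
\pi(x)/4+\pi(x')/4+\lambda(x,y)q(x,u).
\]
If $\lambda(x,y)=1/2$, this is at most $\sigma(uy)$ by \eqref{eq:key}. Otherwise $xx'\in E(R)$. The unattached vertices of $L_{x'}$ then lie outside $N(x)\cup N(u)\cup N(y)$, so $\sigma(uy)\ge q(x,u)+\pi(x')$, which again suffices. This proves \eqref{eq:Phi}.

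Now fix $x$. Let $\kappa$ be the number of crosses at $x$, and let $\kappa_1$ count those in the last column of the table. Put $c=c(x):=\sum_y\omega(x,y)$. Then
\[
c\le5\kappa/4,\qquad \Gamma(x)\ge2\kappa,\qquad
\pi(x)\ge\sum_y(\ell(x,y)-1)\ge\max\{2\kappa,\,2c+\kappa_1\}.
\]
Since each $U_x(y)$ has two elements and $d(x)=g(x,u)+q(x,u)$,
\[
c\,d(x)\le\frac{c\,\Gamma(x)}2+\sum_y\frac{\omega(x,y)}2\sum_{u\in U_x(y)}q(x,u).
\]
The difference $\lambda-\omega/2$ is zero in the last column and at least $1/8$ in the others. Consequently
\[
\Phi(x)-c\,d(x)\ge\frac{\kappa_1\Gamma(x)}4+\frac{(\kappa-\kappa_1)\pi(x)}4\ge\frac{\kappa^2}2\ge\frac{8c^2}{25}.
\]
Finally, $\sum_xc(x)=2N_0$, so \eqref{eq:Phi} yields
\[
n(M-N_0)=\sum_x(\mu-c)(d+\mu)\ge\sum_x\Bigl(\mu^2-c\mu+\frac{8c^2}{25}\Bigr)\ge\frac15\sum_x\mu(x)^2 .
\]
Together with \eqref{eq:T2}, this completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

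We use the following two standard results.

\begin{lemma}[Ruzsa--Szemer\'edi \cite{RS}]\label{removal}
An $n$-vertex graph with $o(n^3)$ triangles can be made triangle-free by deleting $o(n^2)$ edges.
\end{lemma}

\begin{lemma}[Erd\H{o}s--Simonovits, see \cite{Sim}]\label{stab}
An $n$-vertex triangle-free graph with $n^2/4-o(n^2)$ edges has a bipartite subgraph with $n^2/4-o(n^2)$ edges.
\end{lemma}

Throughout this section $G$ is $W_{\ge k}$-free, so no neighborhood contains a cycle longer than $2s+1$. The next lemma is a cycle version of the bouquet argument of Dou and Peng \cite{DP}.

\begin{lemma}\label{clean}
Let $(H,R)$ be a pair of subgraphs of $G$, and suppose $L_x$ has maximum degree $O(1)$. Then $x$ can be made tame by deleting $O(d_R(x))$ edges of $H$ at $x$.
\end{lemma}

\begin{proof}
Put $X:=N_R(x)$, and call a component of $L_x$ \emph{bad} if it has a tour longer than $2s+1$. It suffices to delete $xy$ for every attached vertex $y$ of a bad component. Two vertices of a component $C$ with a common attachment are at distance less than $2s$, as otherwise $G[N_G(x)]$ has a long cycle. Hence $C$ has $O(m(C))$ attached vertices. It remains to show that $\sum_{C\text{ bad}}m(C)=O(|X|)$.

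Consider the bipartite graph in which each component $C$ is joined to the vertices of $U(C)$. Each of its cycles yields a cycle in $G[N_G(x)]$ that is at least as long. So it has no cycle longer than $2s$. If there are $N$ components with $m(C)>s$, then Theorem~\ref{EG} gives $(s+1)N\le\sum m(C)\le s(|X|+N)$, where the sum is over these components. This sum is therefore $O(|X|)$.

Next consider the components with $2\le m(C)\le s$. To as many of them as possible, assign distinct $2$-sets $f_C\subseteq U(C)$. These $2$-sets form a graph $F$ on $X$ with no cycle longer than $s$. By Theorem~\ref{EG}, $F$ is $s$-degenerate, so it has $O(|X|)$ edges and $O(|X|)$ cliques. If $C$ receives no $2$-set, then $U(C)$ is a clique of $F$. Thus only $O(|X|)$ different sets $U(C)$ occur.

For each bad component with a given set $U(C)$, choose a long tour. Record its sequence $u_1,\dots,u_r$ and the numbers $\min\{e(P_i),2s\}$. There are $O(1)$ possible records. If $s$ components had the same record, then taking $P_i$ from the $i$th of them would give a cycle longer than $2s+1$ in $G[N_G(x)]$. So each set $U(C)$ belongs to $O(1)$ bad components, and the lemma follows.
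\end{proof}

Deleting edges of $H$ creates no tours, so Lemma~\ref{clean} can be applied at several vertices in turn.

\begin{lemma}\label{reduce}
If $R\subseteq G$ and $G-E(R)$ is triangle-free, then there is $H\subseteq G-E(R)$ such that $(H,R)$ is tame and $t(G)\le T(H,R)+O(e(R))$.
\end{lemma}

\begin{proof}
Start with $H=G-E(R)$. For each $x$, let $Y_x$ be the set of $y\in N(x)$ with $a(x,y)>s$. The edges of $H$ between $N_R(x)$ and $Y_x$ form a bipartite graph with no cycle longer than $2s$. Hence $(s+1)|Y_x|\le s(d_R(x)+|Y_x|)$, and so $|Y_x|\le s\,d_R(x)$. Delete all edges $xy$ with $y\in Y_x$. Every link now has maximum degree at most $s$, and we apply Lemma~\ref{clean} at every vertex.

Let $D:=G-E(H)$, so $e(D)=O(e(R))$. Every triangle of $G$ has an edge in $R$, so a triangle that is not mixed has two edges in $D$. By Theorem~\ref{EG}, there are at most $\sum_ve(G[N_D(v)])=O(e(D))$ such triangles.
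\end{proof}

For the lower bound we use the usual type of construction (compare \cite{MM,CL}). Let $(s+1)\mid\nu$. Join $\nu/(s+1)$ disjoint copies of $K_{s+1}$ completely to a graph with $n-\nu$ vertices and $\eps$ edges. In the neighborhood of a vertex of the first part, cycles have length at most $2s+\eps=k-1$. In the neighborhood of a vertex of the second part, they have length at most $s+1+\eps\le k-1$. The graph has $\varphi_n(\nu)$ triangles. Therefore
\begin{equation}\label{eq:f}
\ex(n,K_3,W_{\ge k})\ge f(n):=\max_{(s+1)\mid\nu}\varphi_n(\nu)=\frac{sn^2}8+\binom s2\frac n6+\frac{\eps n}2+O(1).
\end{equation}
Note also that $\max_\nu\varphi_n(\nu)=f(n)+O(1)$.

For the upper bound, assume until further notice that $G$ has $n\to\infty$ vertices, minimum degree at least $n/8$, and $t(G)\ge f(n)$. In particular $t(G)\ge sn^2/8$. We use the stability method, as in \cite{CL}.

Theorem~\ref{EG} gives $t(G)=O(n^2)$. By Lemmas~\ref{removal} and~\ref{reduce}, some tame pair in $G$ has $sn^2/8-o(n^2)$ mixed triangles. By Theorem~\ref{aux}, its triangle-free part has $n^2/4-o(n^2)$ edges. Let $A\cup B$ be a maximum cut of $G$. By Lemma~\ref{stab}, both parts have $n/2+o(n)$ vertices and only $o(n^2)$ crossing pairs are not edges. Every vertex has at least $n/16$ neighbors in the other part.

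From now on $R:=G[A]\cup G[B]$. Put $\delta:=1/(20s(s+1))$, and let $Z$ be the set of vertices with more than $\delta n$ non-neighbors in the other part. Then $|Z|=o(n)$.

\begin{claim}\label{cZ}
Every vertex has at most $s$ neighbors in $R$ outside $Z$, and $|Z|=O(1)$.
\end{claim}

\begin{proof}
If $v$ had $s+1$ such neighbors, then they and $v$ would have at least $n/16-(s+1)\delta n$ common neighbors in the other part. The neighborhood of $v$ would contain $C_{2s+2}$, which is impossible. Hence $e(R)\le sn+|Z|^2$.

Apply Lemma~\ref{reduce} to $R$. In the resulting graph $H$, each vertex of $Z$ has degree at most $n/2-\delta n/2$. Theorem~\ref{aux} gives
\[
t(G)\le\frac{sn^2}8-\frac{\delta^2n|Z|}{20}+O(n+|Z|^2).
\]
As $|Z|=o(n)$, it follows that $|Z|=O(1)$.
\end{proof}

Thus $R$ has bounded maximum degree. Call a vertex \emph{typical} if neither it nor any of its $R$-neighbors lies in $Z$. All but $O(1)$ vertices are typical, and typical vertices have $R$-degree at most $s$. Let $\bar d_A$ and $\bar d_B$ be the average $R$-degrees in the two parts. Then
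\begin{equation}\label{eq:avg}
\frac{sn^2}8\le t(G)\le\frac{\bar d_A+\bar d_B}2|A||B|+O(n).
\end{equation}
Put $i:=\lceil\bar d_A-1/4\rceil$ and $j:=\lceil\bar d_B-1/4\rceil$. We may assume $i\ge j$. By \eqref{eq:avg}, $i+j\ge s$. Since $\bar d_A>i-3/4$, some typical vertex of $A$ has $R$-degree at least $i$.

\begin{claim}\label{rich}
If $x\in A$ is typical, then the common neighborhood of $N_R(x)\cup\{x\}$ in $B$ contains $s$ disjoint paths of length $j$. These can be chosen to avoid any given $O(1)$ vertices. In particular, if $d_R(x)\ge2$, then $d_R(x)(j+2)\le2s+1$. The same holds with $(A,i)$ and $(B,j)$ exchanged.
\end{claim}

\begin{proof}
We must avoid at most $(s+1)\delta n+O(1)$ vertices of $B$. So the paths exist when $j=0$. These vertices meet at most $n/20+O(1)$ edges of $G[B]$. Since $\bar d_B>j-3/4$, more than $(j-1)|B|/2$ edges remain. For $j\ge1$, Theorem~\ref{EG} now gives the paths one at a time. Alternating the vertices of $N_R(x)$ with these paths gives a cycle of length $d_R(x)(j+2)$ in the neighborhood of $x$.
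\end{proof}

\begin{claim}\label{types}
We have $i+j=s$, and $(i,j)$ is one of $(s,0)$, $(1,1)$, $(2,1)$, $(2,2)$, $(3,1)$. All but $O(1)$ vertices of $A$ have $R$-degree $i$, and all but $O(1)$ vertices of $B$ have $R$-degree $j$. If $j=0$, then at most $\eps$ edges join typical vertices of $B$.
\end{claim}

\begin{proof}
Suppose $j\ge1$. Then $(i+1)(j+2)>2i+2j+1\ge2s+1$. By Claim~\ref{rich}, typical vertices of $A$ have $R$-degree at most $i$. Similarly, those of $B$ have $R$-degree at most $j$. If $i=1$, then $j=1$ and $s=2$. If $i\ge2$, then $2i+2j\le i(j+2)\le2s+1$. Hence $i+j=s$ and $ij\le2j+1$, which leaves the listed pairs.

Suppose $j=0$. Then $i=s$, and Claim~\ref{rich} shows that typical vertices of $B$ have $R$-degree at most $1$. Assume that $\eps+1$ edges, necessarily disjoint, join typical vertices of $B$. As $\bar d_A>s-3/4$, at least $n/8-o(n)$ typical vertices $x\in A$ have $R$-degree $s$. For all but at most $4(s+1)\delta n+O(1)\le n/10+O(1)$ of them, $N_R(x)\cup\{x\}$ is completely joined to the ends of these edges. By Claim~\ref{rich}, the neighborhood of such an $x$ contains a cycle of length $2s+\eps+1=k$, a contradiction.

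In both cases, only $O(1)$ vertices have $R$-degree above the stated value. By \eqref{eq:avg}, only $O(1)$ vertices can have $R$-degree below it.
\end{proof}

Let $S$ consist of the vertices that are not typical or do not have the $R$-degree stated in Claim~\ref{types}. Let $S'$ consist of $S$ and its $R$-neighbors, so $|S'|=O(1)$. Starting from the graph of crossing edges, use Lemma~\ref{clean} to delete $O(1)$ edges so that every vertex of $S$ becomes tame. Call the result $H$. Since $R$ has bounded degree,
\begin{equation}\label{eq:tG}
t(G)=T(H,R)+t(G[A])+t(G[B])+O(1).
\end{equation}

For $x\notin S'$, put $i':=d_R(x)$ and $j':=s-i'$, so that $\{i',j'\}=\{i,j\}$. Define
\[
\theta:=\begin{cases}
0&\text{if } i'=0,\\
s/i'&\text{if } i'\in\{1,2\}\text{ and } j'\ge1,\\
1/2&\text{if }(i',j')\in\{(s,0),(3,1)\},
\end{cases}
\]
and for $y\in N(x)$ let
\[
\psi(y):=w(xy)-s-\theta\bigl(i'-a(x,y)\bigr)=b(x,y)-j'-(1+\theta)\bigl(i'-a(x,y)\bigr).
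\]

\begin{claim}\label{local}
The sum of $\psi(y)$ over $y\in N(x)\cap S'$ is at most $2\eps$ if $j'=0$, and at most $0$ otherwise.
\end{claim}

\begin{proof}
We work in $L_x$. A vertex of degree greater than $j'$ belongs to $S$, so it is tame and its neighbors lie in $S'$. In particular all degrees are at most $s$, which settles the case $i'=0$. Call a vertex \emph{full} if it has $i'$ attachments. In the other cases we move amounts of $\psi$ along edges.

\smallskip
\noindent\emph{Case 1: $i'\in\{1,2\}$ and $j'\ge1$.}
Only a full vertex $y$ of degree greater than $j'$ can have $\psi(y)>0$. If $y$ has degree $s$, then $\psi(y)=i'$, and its neighbors are unattached by Fact~\ref{cross}. Send $i'/s\le1$ to each of them.

Otherwise $i'=2$, the degree of $y$ is $s-1\ge2$, and $\psi(y)=1$. Two distinct neighbors of $y$ cannot have distinct attachments $u,u'$, since the path $uxu'$ in $L_y$ would contradict Lemma~\ref{tour}(a). If $y$ has an unattached neighbor, send it $1$. If not, every neighbor of $y$ has exactly one attachment, and we send $1/(s-1)$ to each.

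An unattached vertex has $\psi\le-s$ and receives at most $s$. A recipient with one attachment shares it with a neighbor, so it has degree at most $s-1$ by Fact~\ref{cross}. It therefore has $\psi\le-\theta\le-1$ and receives at most $1$.

\smallskip
\noindent\emph{Case 2: $(i',j')$ is $(s,0)$ or $(3,1)$.}
Since $j'\le1$, the set $N(x)\cap S'$ is a union of components of $L_x$. Let $C$ be one of them.

Suppose $m(C)\le1$. A vertex with $\psi>0$ can then exist only if $s=2$, and it has one attachment, degree $2$ and $\psi=1/2$. Its two neighbors are unattached by Fact~\ref{cross}. Each of them has $\psi\le-1$ and degree at most $2$, so the sum over $C$ is at most $0$.

Suppose $m(C)\ge2$. If a path of length $\ell$ in $C$ joins distinct vertices of $U(C)$, then Claim~\ref{rich} extends it to a cycle of length $\ell+2+(i'-1)(j'+2)$ in the neighborhood of $x$. Hence $\ell\le1$, and $\ell\le\eps$ if $j'=0$.

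If $C$ has several attached vertices, choose two of them, $y$ and $y'$, with distinct attachments. Then $yy'$ is a bridge of $C$. For the same reason, every other attached vertex is joined by a bridge to $y$ or $y'$. So the attached vertices induce a tree of diameter at most $3$, say with $r\ge0$ edges, and no unattached vertex has two attached neighbors.

Let every attached vertex send $1$ to each unattached neighbor. An unattached vertex is left with at most $1-i'/2\le0$. The tree is left with
\[
2r-j'(r+1)-\frac32\sum_{y\text{ attached}}\bigl(i'-a(x,y)\bigr).
\]
This is at most $0$ if $r=0$.

Let $r\ge2$. Two tree vertices at distance $2$ have the same single attachment, so all tree vertices but at most one have one attachment. The amount is then at most $0$ when $i'\ge3$. When $i'=s=2$, the tree is a path with $r\le3$, and by Fact~\ref{cross} none of its vertices is full. So the amount is at most $2r-\frac32(r+1)\le0$.

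If $r=1$, the amount is at most $2$. It is positive only if $j'=0$, $\eps=1$, one end of the tree is full and the other has at least $s-1$ attachments. Two such components would give two paths of length $1$ joining pairs of vertices of $N_R(x)$, and for $s\ge3$ the two pairs can be chosen distinct. Claim~\ref{rich} would extend them to a cycle of length $2s+2$ in the neighborhood of $x$. So there is at most one such component.
\end{proof}

\begin{claim}\label{structure}
We have $t(G)\le\varphi_n(|A|)$, and the partition $A\cup B$ is as described in Theorem~\ref{main}.
\end{claim}

\begin{proof}
Let $M_0:=|A||B|-e(H)$. Then
\[
2T(H,R)=s|A||B|-sM_0+\sum_{xy\in E(H)}(w(xy)-s).
\]
Edges with no end in $S'$ have $w\le s$, and edges with both ends in $S'$ contribute $O(1)$. To the remaining edges $xy$, with $x\notin S'$ and $y\in S'$, we apply Claim~\ref{local}.

The quantity $i'-a(x,y)$ counts the $R$-neighbors $x'$ of $x$ with $x'y\notin E(H)$. Each such $x'$ has $R$-degree $i'$. So a missing pair $x'y$ is counted with total weight at most $\theta i'$, apart from the $O(1)$ pairs inside $S'$, which have bounded weight. We always have $\theta i'\le s$, and $\theta i'\le s/2$ when $j=0$. Also $t(G[A])\le\binom i2|A|/3+O(1)$, and similarly for $B$.

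If $j\ge1$, then \eqref{eq:tG} gives
\[
t(G)\le\frac{sn^2}8+\Bigl(\binom i2+\binom j2\Bigr)\frac n6+o(n).
\]
This contradicts $t(G)\ge f(n)$, because $\binom s2=\binom i2+\binom j2+ij$.

Hence $j=0$, and \eqref{eq:tG} gives
\[
t(G)\le\varphi_n(|A|)-sM_0/4+O(1).
\]
As $t(G)\ge f(n)$, we get $M_0=O(1)$. So $Z$ is empty and all vertices are typical. Thus $G[A]$ has maximum degree at most $s$, and $e(G[B])\le\eps$ by Claim~\ref{types}. Consequently
\[
t(G)\le e(G[A])|B|+t(G[A])+e(G[B])|A|\le\varphi_n(|A|).
\]
If $G[A]$ were not $s$-regular, or if $e(G[B])<\eps$, this bound would drop by $\Omega(n)$ and fall below $f(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is \eqref{eq:f}. Let $G$ be extremal with $n$ large, so that $t(G)\ge f(n)$. By Claim~\ref{structure}, it suffices to show that $G$ has minimum degree at least $n/8$.

Suppose not, and fix a large constant $n_0$. As long as the current graph has $n'>n_0$ vertices and a vertex of degree less than $n'/8$, delete that vertex. By Theorem~\ref{EG}, this destroys at most $(2s+1)n'/16$ triangles, whereas $f(n')-f(n'-1)=sn'/4+O(1)$. So each step raises the difference between the number of triangles and $f$ by at least $n'/8$.

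The final graph therefore has $n''\ge n_0$ vertices and at least $f(n'')+n/8$ triangles. For large $n$ this rules out $n''=n_0$. Hence the final graph has minimum degree at least $n''/8$. By Claim~\ref{structure} it has at most $f(n'')+O(1)$ triangles, a contradiction.
\end{proof}

\end{document}
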